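# Cascades of spacelike neutrinos and the ultra-high energy cosmic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the high-energy width and the daughter spectrum for the three-body decay of a spacelike (tachyonic) neutrino in the preferred-frame theory. One daughter is nearly devoid of energy, while the other two continue along the line of flight. Channels with charged particles are also open. We solve the resulting cascade in the expanding Universe and obtain two inequalities which hold for any source spectrum. One bounds the energy that can arrive above a given threshold. The other shows that decays reduce the event rate at most as a power of the neutrino energy, rather than exponentially. The KM3NeT event, taken at 220 PeV, gives tachyonic mass limits of 0.50 eV and 0.36 eV for the two source distances at which 0.8 eV and 0.6 eV were found before.

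## 1 Introduction

Cosmic neutrinos with energies up to the PeV range have been recorded for more than a decade [1]. At higher energies they are scarce. IceCube found none well above 10 PeV in 12.6 years of data [2]. KM3NeT has reported one ultra-high energy (UHE) event, KM3-230213A, with a median energy of 220 PeV and a 90% interval from 72 PeV to 2.6 EeV [3].

Rembieliński and Ciborowski [4] proposed that UHE neutrinos are missing because they are spacelike, $E^2-\mathbf k^2=-\kappa^2$, and decay in flight. They fitted a formula to the numerically integrated width for $\nu\to\nu\nu\bar\nu$ and treated each decay as the loss of a neutrino. From a 13 PeV event they inferred $\kappa<0.6$–$0.8$ eV. The differential distributions, and with them the fate of the daughters, were left open.

Related decays have been studied for Lorentz-violating dispersion relations, which KM3-230213A constrains strongly [5,6]. In those models the daughters pile up below a cutoff [7], but they have been found unimportant for setting limits [6]. The width there grows at least as $E^5$. For a spacelike neutrino it grows only as $E$, so these conclusions cannot be carried over.

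In this paper we calculate the differential width analytically. This proves the fitted formula of Ref. [4] and corrects its Standard Model coefficient by a factor of 2/3. We then express the widths into charged particles through ordinary cross sections and follow the cascade through all generations. The outcome is a tighter mass limit, valid whether the detected neutrino is a primary or a daughter, and a lower bound on the event rate that the decays leave behind.

## 2 Spacelike neutrinos in a preferred frame

The hypothesis that neutrinos are tachyons goes back to Chodos, Hauser and Kostelecký [8]. We use the quantum theory of Refs. [9,10], as in Ref. [4]. It contains a preferred frame, identified with the comoving frame, in which all energies are positive. We work in that frame with $\hbar=c=1$.

The laboratory constraint comes from KATRIN, $m_\nu^2=-0.14^{+0.13}_{-0.15}$ eV$^2$ [11]. Subtracting 1.645 standard deviations, which is the prescription behind the value 0.55 eV quoted in Ref. [4] for older data, now gives $\kappa<0.62$ eV.

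Decays of such neutrinos were computed numerically by Caban, Rembieliński and Smoliński [12], who also wrote a transport equation for solar neutrinos. Jentschura, Ehrlich and Nándori [13–15], using a one-helicity formalism, found widths proportional to $G_F^2\kappa^4E$ and the threshold for $e^+e^-$ emission.

A neutrino of energy $\varepsilon>0$ and direction $\mathbf n$ has momentum $P\mathbf n$, where $P=\sqrt{\varepsilon^2+\kappa^2}$. Its phase-space element is $d^3p/2\varepsilon$. According to Eqs. (53)–(56) of Ref. [10], the left-chiral spinors of its two helicity states have squared norms proportional to $P+\varepsilon$ and $P-\varepsilon$. We fix the common factor by requiring the usual norm $2\varepsilon$ for $\varepsilon\gg\kappa$, as is needed to reproduce ordinary neutrino cross sections.

A helicity sum in a $V-A$ amplitude is therefore the massless one, with the four-momentum $p$ replaced by

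$$w=(P,\ \varepsilon\,\mathbf n),\qquad w\cdot p=0,\qquad w-p=\delta\,(1,-\mathbf n),\qquad \delta\equiv P-\varepsilon. \tag{1}$$

Note that $\delta\le\kappa$ and $\delta\le\kappa^2/2\varepsilon$. We use the Fermi interaction, which is adequate for $2\kappa E\ll M_Z^2$.

## 3 Decays of spacelike neutrinos

### 3.1 Width and spectrum of the neutrino channel

Consider $\nu_i(k)\to\nu_i(p)\,\nu_j(l)\,\bar\nu_j(r)$, where $i,j$ label mass states and $k^0=E$. Neutral-current exchange gives

$$d\Gamma=\frac{|M|^2}{2E(2\pi)^5}\,\delta^4(k-p-l-r)\prod_{a=1}^3\frac{d^3p_a}{2\varepsilon_a},\qquad |M|^2=32(1+\delta_{ij})\,G_F^2\,(w_k\cdot w_r)(w_p\cdot w_l). \tag{2}$$

The number 32 corresponds to the standard $\sigma(\nu_i\nu_j\to\nu_i\nu_j)=G_F^2s/2\pi$ for $i\ne j$. For $i=j$ the exchange diagram doubles the amplitude, by the Fierz identity, and the symmetry factor 1/2 has been included. The vector $w_k$ also contains the suppressed helicity of the parent. This changes the scalar products only by $O(\kappa^2)$, whereas they will turn out to be of order $\kappa E$.

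The matrix element in Eq. (3) of Ref. [4] has the same structure. In its notation, $\kappa=\kappa_i$ and $\mu=\kappa_j$, one has

$$w_k\cdot w_r=\frac{k^0r^0\,(k\cdot r)+\mu^2(k^0)^2+\kappa^2(r^0)^2+\kappa^2\mu^2}{|\mathbf k||\mathbf r|},$$

and likewise for $w_p\cdot w_l$, with $p\cdot l=-k\cdot r$. Multiplying out shows that their expression equals $64\,(w_k\cdot w_r)(w_p\cdot w_l)$.

We first show that one daughter must be soft. Let $\theta_a$ be the angle between daughter $a$ and the parent, which carries the index 0. Conservation of energy and longitudinal momentum gives the exact relation

$$\sum_{a=1}^3P_a(1-\cos\theta_a)=\sum_{a=1}^3\delta_a-\delta_0. \tag{3}$$

Let $\varepsilon$ be the smallest of the daughter energies and $\bar\kappa$ the largest mass. Put $d=\sqrt{\varepsilon^2+\bar\kappa^2}-\varepsilon$. Every $\delta_a$ is at most $d$, so

$$P_a(1-\cos\theta_a)\le 3d\le3\bar\kappa. \tag{4}$$

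For any two of the four particles,

$$w_a\cdot w_b=P_a\delta_b+\varepsilon_b\delta_a+\varepsilon_a\varepsilon_b(1-\cos\theta_{ab}).$$

Since $1-\cos\theta_{ab}\le2(1-\cos\theta_a)+2(1-\cos\theta_b)$, it follows that $0\le w_a\cdot w_b\le15Ed$ for $E\ge6\bar\kappa$.

For the softest daughter, with momentum $P$ and angle $\theta$, define

$$t=P\cos\theta-\varepsilon,\qquad v=P-\varepsilon\cos\theta=\frac{\kappa_s^2-\varepsilon t}{P},$$

where $\kappa_s$ is its mass. Its phase space is $\pi\,d\varepsilon\,dt$, and by (4) the variable $t$ lies in $[\delta-3d,\delta]$.

Let the other two daughters have total four-momentum $q$, and let one of them have energy $yE$. Their phase space is $(\pi E/2|\mathbf q|)\,dy$, averaged over an azimuth, and $|\mathbf q|\ge E/2$.

The integrand of $\Gamma/E$ is thus bounded by a constant times $G_F^2d^2$, on a $t$-interval of length $3d$, uniformly in $E$. Because $\int_0^\infty d^3\,d\varepsilon$ is finite, dominated convergence allows us to take $E\to\infty$ at fixed $\varepsilon$, $t$ and $y$. The same estimate shows that decays in which all daughters exceed an energy $\Lambda$ contribute only $O(G_F^2E\,\bar\kappa^6/\Lambda^2)$.

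In this limit $|\mathbf q|=E-\varepsilon-t+O(1/E)$, while the two hard momenta add up to $E-\varepsilon+O(1/E)$. The configuration therefore exists for $t>0$ and not for $t<0$. The invariant mass squared of the hard pair is $s=q^2\simeq2Et$, and its opening angle is $O(E^{-1/2})$.

Call the hard daughters $a$ and $b$, with energy fractions $y$ and $1-y$. Using (1), and $(k-p_b)^2=(p_s+p_a)^2$ for the last entry, we obtain at leading order

$$w_a\cdot w_b\simeq Et,\qquad w_k\cdot w_s\simeq Ev,\qquad w_s\cdot w_a\simeq yEv,\qquad w_k\cdot w_b\simeq yEt. \tag{5}$$

The product in (2) becomes $E^2tv$ if the antineutrino is soft. It becomes $y^2E^2tv$ if one of the neutrinos is soft, $y$ being the fraction carried by the other neutrino.

To integrate over the soft daughter, put $\varepsilon=\kappa_s\sinh\zeta$ and $t=\kappa_s\xi$. Then $v\,d\varepsilon=\kappa_s^2(1-\xi\sinh\zeta)\,d\zeta$, and $t<\delta$ means $\zeta<\ln(1/\xi)$. For any function $f$,

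$$\int_0^\infty\! d\varepsilon\int_0^{\delta}\!dt\;v\,f(t)=\kappa_s^3\int_0^1\! d\xi\,\phi(\xi)\,f(\kappa_s\xi),\qquad \phi(\xi)=\ln\frac1\xi-\frac{(1-\xi)^2}{2}. \tag{6}$$

Since $\int_0^1\xi\phi\,d\xi=5/24$, each choice of the soft daughter contributes $(1+\delta_{ij})\,5G_F^2\kappa_s^4E/96\pi^3$, multiplied by $dy$ or $y^2dy$.

Counting both hard daughters, the rate of producing a neutrino or antineutrino with energy fraction $y$ is

$$\frac{dR_i}{dy}=\frac{5G_F^2E}{96\pi^3}\sum_j(1+\delta_{ij})\Big[2\kappa_j^4+(\kappa_i^4+\kappa_j^4)\big(y^2+(1-y)^2\big)\Big]. \tag{7}$$

Half of its integral is the width,

$$\Gamma_i=\frac{5G_F^2E}{72\pi^3}\Big(2\kappa_i^4+\sum_j\kappa_j^4\Big). \tag{8}$$

For a common mass $\kappa$ these reduce to $\Gamma=gE$ and $dR/dy=gE\,K(y)$, where

$$g=\frac{25\,G_F^2\kappa^4}{72\pi^3},\qquad K(y)=\frac{12}{5}\,(1-y+y^2). \tag{9}$$

There is an independent check. With 64 in place of $32(1+\delta_{ij})$, the same calculation gives $\frac{5}{18(2\pi)^3}G_F^2(\kappa^4+4\mu^4)E$ for each species of the pair. This is exactly the formula fitted in Ref. [4]. Summed over the three species, the Standard Model weights are $32+32+64$ rather than $3\times64$, whence the factor 2/3.

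Equation (4) also determines where the daughters go. For $\kappa=0.5$ eV, a 100 PeV daughter is deflected by less than $6\times10^{-9}$ rad. Over 1 Gpc this delays it by less than two seconds. The hard daughters thus remain in the beam, contrary to the assumption made in Ref. [4].

### 3.2 Channels with charged particles

In Ref. [4] the decay $\nu\to\nu e^+e^-$ was regarded as forbidden by the positivity of energy. That condition, however, applies in the preferred frame. It does not prevent the outgoing neutrino from having negative energy in the rest frame of the pair.

For equal masses and $\varepsilon\to0^+$, $\theta=0$, one has $(k-p)^2\to2\kappa(|\mathbf k|-\kappa)$. The channel is therefore open above $E\simeq2m_e^2/\kappa\sim1$ TeV, the threshold found in Refs. [13,14].

We now compute the width for $\nu_i(k)\to\nu_j(p)+X$, where $X$ is any system of ordinary massive particles. We take $\kappa_j/E\to0$ at fixed $\kappa_jE$. The threshold for $X$ keeps $t/\kappa_j$ away from zero, so the outgoing neutrino is again soft.

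After a Fierz rearrangement of the charged-current terms, the amplitude is the neutrino current times a current that creates $X$. Summing over the states of $X$ at fixed $q=k-p$ gives a tensor

$$(q^\mu q^\nu-s\,\eta^{\mu\nu})\,W_1(s)+q^\mu q^\nu\,W_0(s).$$

Its contraction with the neutrino tensor is proportional to

$$2(W_1+W_0)(w_k\cdot q)(w_p\cdot q)+(W_1-W_0)\,s\,(w_k\cdot w_p).$$

By (1), $w_k\cdot q\simeq s/2$ and $w_p\cdot q=w_p\cdot k\simeq w_k\cdot w_p\simeq Ev$. The contraction is then $2sEv\,W_1$.

For ordinary annihilation $\nu_i\bar\nu_j\to X$ the same contraction is $s^2W_1$, and with all constants restored it equals $2s\,\sigma(s)$. The squared decay amplitude, integrated over $X$, is therefore $4Ev\,\sigma(s)$. Using (6),

$$\Gamma(\nu_i\to\nu_jX)=\frac{\kappa_j^3}{4\pi^2}\int_0^1d\xi\;\phi(\xi)\;\sigma_{\nu_i\bar\nu_j\to X}(s=2\kappa_jE\xi). \tag{10}$$

The decay acts like scattering on a target of density $5\kappa_j^3/24\pi^2$. The idea that emitting a tachyon resembles absorbing one from a background is old [16,17]. Equation (10) gives the spectrum of this background in the present theory.

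For a fermion pair with chiral couplings $g_L$ and $g_R$, one has $\sigma\le(2G_F^2s/3\pi)(|g_L|^2+|g_R|^2)$, with equality far above threshold. For a common neutrino mass, (10) then gives a width of at most $\frac15(|g_L|^2+|g_R|^2)\,gE$.

Let $U$ be the mixing matrix and take $\sin^2\theta_W=0.231$. The sum of $|g_L|^2+|g_R|^2$ over $j$ is $0.126+0.462|U_{\alpha i}|^2$ for $\ell_\alpha^-\ell_\alpha^+$. It is $|U_{\alpha i}|^2$ for $\ell_\alpha^-\ell_\beta^+$ with $\alpha\ne\beta$.

Denote by $\rho$ the ratio of the width into charged channels to $gE$. For $2\kappa E<m_\mu^2$ only $e^+e^-$ contributes, and $\rho<0.12$. For $2\kappa E<m_\tau^2$ the leptonic part obeys

$$\rho_{\rm lept}\le\tfrac15\big[0.252+1.462\,(|U_{ei}|^2+|U_{\mu i}|^2)\big]<0.35. \tag{11}$$

Hadrons contribute above $2\kappa E=4m_\pi^2$. Free $u$, $d$ and $s$ quarks give $\rho_{\rm had}=0.31$. This last number is a parton-model estimate. It will not enter the mass limit.

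### 3.3 The cascade in the expanding Universe

From now on $E$ denotes the energy redshifted to the present epoch, so that the local energy is $(1+z)E$. Since the width is linear in energy, $\Gamma\,dt=gE\,d\chi$, where $\chi$ is the comoving distance. For a source at redshift $z_e$ we define

$$\chi=\int_0^{z_e}\frac{dz}{H(z)},\qquad \tau=g\chi,\qquad x(E)=E\tau. \tag{12}$$

The expansion then disappears from the transport equation. For a common mass, and discarding the products of the charged channels, the spectrum $n(E,\tau)$ summed over all neutrinos and antineutrinos obeys

$$\partial_\tau n(E)=-(1+\rho)\,E\,n(E)+\int_E^\infty dE'\,K(E/E')\,n(E'). \tag{13}$$

For constant $\rho$ this is a fragmentation equation with a polynomial kernel, a class known to have hypergeometric solutions [18]. The moments $M_\lambda=\int E^\lambda n\,dE$ satisfy

$$\frac{dM_\lambda}{d\tau}=\big[\hat K(\lambda)-1-\rho\big]M_{\lambda+1},\qquad \hat K(\lambda)=\int_0^1y^\lambda K\,dy=\frac{12}{5}\,\frac{\lambda^2+4\lambda+5}{(\lambda+1)(\lambda+2)(\lambda+3)}. \tag{14}$$

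Let $\lambda_1,\lambda_2,\lambda_3$ be the roots of $\hat K(\lambda)=1+\rho$. For one neutrino emitted with energy $E_0$, iteration of (14) gives

$$M_\lambda=E_0^\lambda\;{}_3F_3\big(\lambda-\lambda_1,\lambda-\lambda_2,\lambda-\lambda_3;\ \lambda+1,\lambda+2,\lambda+3;\ -(1+\rho)E_0\tau\big). \tag{15}$$

For $\rho=0$ the roots are $1$ and $(-23\pm i\sqrt{71})/10$, and energy is conserved. The large-argument form of (15) then gives

$$\frac{M_2}{M_1}\to\frac{60}{29\,\tau}\qquad(E_0\tau\to\infty). \tag{16}$$

However high the initial energy, the beam arrives with its energy concentrated near $x\simeq2$.

In reality $\rho$ depends on energy and on the mass state, and the source spectrum is unknown. We therefore derive two inequalities which allow for this.

**Upper bound on the transmitted energy.** Let $G(L,\tau)$ be the fraction of the emitted energy carried by neutrinos with $E>L$. Let $d\mu(E)$ be the corresponding energy distribution, so that $G=\int_{E>L}d\mu$. The three masses may be unequal, and we evaluate $g$ at the smallest one.

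Every term in (7) increases with the masses. The neutrino channel thus moves energy below $L$ at least as fast as (9) prescribes. The charged channels cannot increase $G$, even when the decay products of muons and hadrons are counted, because no product is more energetic than its parent. Hence

$$\partial_\tau G\le-L\int_{E>L}C(L/E)\,d\mu(E),\qquad C(y)=\frac1y\int_0^yy'K(y')\,dy'=\frac{6y-4y^2+3y^3}{5}.$$

Now $C(y)/y=(3+2y)/5+3(1-y)^2/5$, and $(3+2y)/5\ge y^{2/5}$ by concavity. Thus $C(y)\ge y^{7/5}$, and

$$\partial_\tau G(L)\le-L\int_{E>L}\Big(\frac LE\Big)^{7/5}d\mu=-L\,G(L)+L\int_0^1\tfrac75\,y^{2/5}\,G(L/y)\,dy. \tag{17}$$

Define the normalised incomplete gamma function

$$Q(x)=\frac{\int_x^\infty x'^{\,7/5}e^{-x'}dx'}{\int_0^\infty x'^{\,7/5}e^{-x'}dx'}.$$

Substitution shows that $Q(L\tau)$ satisfies (17) with equality. It is Filippov's self-similar solution for a power-law kernel [19].

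Consider emission at a single energy $E_0$ and put $D=G-Q(L\tau)$. Then $D\le0$ at $\tau=0$, and also for all $L\ge E_0$. Let $m(\tau)=\sup_L\max(D,0)$. For $L<E_0$, (17) gives $\partial_\tau D\le-LD+Lm$. It follows that $m(\tau)\le E_0\int_0^\tau m\,d\tau'$, and so $m=0$ by Gronwall's inequality.

By linearity, for every emission spectrum of finite total energy and every flavour composition,

$$\boxed{\,G(E_d)\le Q\big(x(E_d)\big).\,} \tag{18}$$

This replaces the survival probability $e^{-x}$, which accounts for primaries only. Little is lost in the estimate: the distribution defined by $Q$ has mean $12/5$, against $60/29$ for the exact limit (16).

**Lower bound on the event rate.** Take a common mass, and suppose that the charged channels have a relative width of at most $\rho$ throughout the cascade. Their products are discarded, which can only lower the rate. Choose $\lambda\ge0$ with $\hat K(\lambda)\ge1+\rho$, and a threshold $E_1$.

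Give each neutrino the weight $B(E)=E^\lambda$ if $E\ge E_1$, and zero otherwise. A neutrino with $E\ge E_1$ changes the total weight, per unit $\tau$, by at least

$$E^{1+\lambda}\Big[\hat K(\lambda)-1-\rho-\int_0^{E_1/E}y^\lambda K\,dy\Big]\ \ge\ -c\,E_1^{1+\lambda}\ \ge\ -c\,E_1B(E),\qquad c=\frac{12}{5(1+\lambda)}.$$

Here we used $K\le12/5$. For emission at $E_0\ge E_1$, the total weight on arrival is therefore at least $E_0^\lambda\,e^{-c\,x(E_1)}$.

Let $A(E)$ be the flavour-averaged exposure of a detector. Assume that $A(E)/E^\omega$ does not increase above $E_1$, for some $\omega\ge\lambda$. Then, for $E_1\le E\le E_0$,

$$A(E)\ge A(E_0)\,(E_1/E_0)^{\omega-\lambda}\,(E/E_0)^\lambda.$$

The expected number $N$ of events above $E_1$, relative to the number $N_0$ for stable neutrinos, obeys

$$\boxed{\,\frac{N}{N_0}\ge\Big(\frac{E_1}{E_0}\Big)^{\omega-\lambda}\exp\!\Big[-\frac{12\,x(E_1)}{5(1+\lambda)}\Big].\,} \tag{19}$$

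By linearity, (19) holds for any spectrum that ends at $E_0$. The exponential contains the optical depth at the detector threshold, not at the emitted energy.

## 4 Results and discussion

We take $H_0=67.5$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_\Lambda=0.685$, as in Ref. [4]. Equations (9) and (12) give

$$x(E)=1.058\,\Big(\frac{\kappa}{\rm eV}\Big)^4\,\frac{E}{\rm PeV}\;H_0\chi. \tag{20}$$

For events of unknown origin, Ref. [4] used the redshifts $z_e=0.3365$ and $1.839$. These correspond to $H_0\chi=0.309$ and $1.139$. A mass was excluded there if less than 10% of the flux survived.

We keep both the redshifts and the 10% criterion. We exclude a mass only if no source spectrum at all can deliver 10% of its energy at or above the observed energy $E_d$.

Integration by parts gives

$$\int_x^\infty x'^{\,7/5}e^{-x'}dx'\le x^{7/5}e^{-x}\Big(1+\frac{1.4}{x}+\frac{0.56}{x^2}\Big).$$

The normalising integral is 1.242, so $Q(4.5)<0.1$. From (18) and (20),

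$$\kappa<0.373\ {\rm eV}\ \Big(\frac{220\ {\rm PeV}}{E_d}\Big)^{1/4}(H_0\chi)^{-1/4}. \tag{21}$$

This bounds the smallest of the three masses. At the values in Table 1 the measured splittings change the other two by about 1% or less.

**Table 1.** Upper limits on the tachyonic mass.

| Event and method | $z_e=0.3365$ | $z_e=1.839$ |
|---|---|---|
| IceCube, 13 PeV, as given in Ref. [4] | 0.8 eV | 0.6 eV |
| IceCube, 13 PeV, Eq. (21) | 1.01 eV | 0.73 eV |
| KM3NeT, 72 PeV (lower end of the 90% interval), Eq. (21) | 0.66 eV | 0.48 eV |
| **KM3NeT, 220 PeV (median), Eq. (21)** | **0.50 eV** | **0.36 eV** |

The second row shows that the earlier limits weaken once the width is corrected and daughters are admitted. The KM3NeT event more than makes up for this. At its median energy, (21) is stronger than the KATRIN value of 0.62 eV for every source with $z_e\ge0.14$.

Like those of Ref. [4], these limits are conditional. The source of the event has not been identified, and the quoted energy assumes an $E^{-2}$ flux at the Earth. The 10% criterion is a convention and not a confidence level. Replacing it by 1% changes 4.5 into 7.4 and raises the limits by 13%.

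We turn to the proposed explanation of the missing UHE flux. Decays need not deplete a spectrum at first. For $n\propto E^{-2.5}$, the example used in Ref. [4], Eq. (13) gives

$$\partial_\tau\ln n\,\big|_{\tau=0}=E\,\big[\hat K(1/2)-1-\rho\big]=E\,(0.326-\rho).$$

Wherever $\rho<0.32$, the initial effect is an enhancement.

To apply (19) we need the energy dependence of the exposure. Above 10 PeV the neutrino–nucleon cross section grows as $E^{0.363}$ [20], and absorption in the Earth only slows the growth of $A$. A fully efficient detector of fixed target mass thus has $\omega=0.363$.

Since $\hat K(0.363)=1.459$, the bound (11) permits $\lambda=\omega$ when only the neutrino and leptonic channels are counted. The power in (19) then disappears. Without a threshold, (14) shows that for $A\propto E^{0.363}$ these channels together increase the event rate.

To include hadrons for local energies below $m_\tau^2/2\kappa$ we adopt $\rho=0.74$. This allows the hadronic width to exceed its parton-model value by a quarter. We may then take $\lambda=0.143$, and (19) becomes

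$$\frac{N}{N_0}\ge\Big(\frac{E_1}{E_0}\Big)^{0.22}e^{-2.1\,x(E_1)}. \tag{22}$$

Take $E_1=10$ PeV and any spectrum ending at $E_0=1$ EeV. For both redshifts, and for all masses allowed by the last row of Table 1, the local energies stay below $m_\tau^2/2\kappa$ and $x(E_1)\le0.205$. Consequently

$$N/N_0\ge0.23.$$

For an exposure growing as fast as $E^{1/2}$ the bound is 0.12. Both numbers ignore all neutrinos from muon and pion decays. At the limiting masses, the survival probability of Ref. [4] for a 1 EeV neutrino is about $e^{-31}$.

The decays can therefore empty the highest energy bins of a distant source, but much of the signal reappears lower down. For $\kappa=0.36$ eV and $z_e=1.839$, Eq. (16) places it near 100 PeV, and the charged channels move it somewhat lower. This is within the range in which IceCube has searched without success [2].

## 5 Summary and conclusions

We have obtained the high-energy decay widths of a spacelike neutrino analytically, in Eqs. (7), (8) and (10). The three-neutrino width is 2/3 of the value used previously, and the $e^+e^-$ channel is open at TeV energies. Each three-neutrino decay leaves two hard daughters in the beam.

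The cascade is solved by (15) when the share of charged channels is constant. In the general case it is bounded from above by (18) and from below by (19), for any source spectrum.

The upper bound and the KM3NeT event give $\kappa<0.50$ eV for $z_e=0.3365$ and $\kappa<0.36$ eV for $z_e=1.839$, at the median event energy. Subject to these distances, both improve on the earlier astrophysical limits and on KATRIN.

The lower bound shows that for such masses at least about a quarter of the event rate remains above 10 PeV, for spectra extending to 1 EeV. This figure assumes an exposure that grows no faster than the cross section, and it uses a parton-model estimate of the hadronic width. Tachyonic decays thus shift UHE events to lower energies, and cannot by themselves hide a flux that would otherwise be clearly visible.
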